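# Sharp risk bounds for expander-based compressed sensing in Poisson noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a nonnegative, approximately $k$-sparse vector in $\mathbb R^n$ of total intensity $L$ from $m$ Poisson counts. With $m\asymp k\log(n/k)$, the known $\ell_1$ risk bounds for expander designs have a noise term of order $\sqrt{kL\log(n/k)}$. For every lossless expander of degree $d$, we give a polynomial-time estimator with noise term $O(\sqrt{kL}+kd)$. It satisfies an oracle inequality against uncompressed observation, with leading constant tending to 1 as the expansion improves. We also determine the minimax risk over all flux-preserving designs and all estimators. The answer is sharp up to constant factors at every intensity, and asymptotically exact at high intensity when $m\gg k\log(n/k)$.

## 1. Setting and earlier results

A *design* is a matrix $\Phi\in\mathbb R_+^{m\times n}$ whose column sums are at most 1. For an unknown $\theta\in\mathbb R_+^n$, we observe independent counts $y_j\sim\mathrm{Poi}((\Phi\theta)_j)$.

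Write $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$ for the sorted entries, and $\sigma_k(\theta)=\sum_{i>k}\theta_{(i)}$. The vector $\theta_S$ is $\theta$ with its entries outside $S$ set to zero. For a matrix, $\|M\|$ is the largest $\ell_1$ norm of a column. The symbols $C,\lesssim,\asymp$ involve absolute constants only. Logarithms are natural.

A *$(K,\epsilon)$-expander* is a simple bipartite graph on $[n]\times[m]$, with left degree $d$, such that $|N(U)|\ge(1-\epsilon)d|U|$ for all $U\subseteq[n]$ with $|U|\le K$. Its design is its adjacency matrix divided by $d$. We call the right vertices *detectors*.

**The original theorem.** Raginsky, Jafarpour, Harmany, Marcia, Willett and Calderbank [1] consider a $(2k,1/16)$-expander and known $L=\|\theta\|_1$. They prove that a penalized maximum likelihood estimator satisfies
$$
\mathbb E\|\hat\theta-\theta\|_1\le4\sigma_k(\theta)+8\sqrt{L\min_\vartheta\big[\mathrm{KL}(\mathbb P_{\Phi\theta}\|\mathbb P_{\Phi\vartheta})+2\,\mathrm{pen}(\vartheta)\big]}. \tag{1}
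$$
Here $\vartheta$ ranges over a countable set and $\sum_\vartheta e^{-\mathrm{pen}(\vartheta)}\le1$. When $L\ge Ckd$, no choice of candidates and penalty makes this bound smaller than order $\sqrt{kL\log(n/k)}$ for all $k$-sparse signals (Section 7).

**The best later bound.** The strongest guarantee I know for arbitrary expanders and signals follows from Petersen, Bah and Jung [2], who build on Berinde et al. [3]. For a $(2k,\epsilon)$-expander with $\epsilon<1/6$, nonnegative $\ell_1$ regression satisfies
$$
\|\hat\theta-\theta\|_1\le2\frac{1-2\epsilon}{1-6\epsilon}\,\sigma_k(\theta)+2\frac{3-2\epsilon}{1-6\epsilon}\,\|y-\Phi\theta\|_1 .
$$
Taking expectations with $\epsilon=1/16$ gives
$$
\mathbb E\|\hat\theta-\theta\|_1\lesssim\sigma_k(\theta)+\sqrt d\sum_{i\le k}\sqrt{\theta_{(i)}}\le\sigma_k(\theta)+\sqrt{kdL}. \tag{2}
$$
The factor $\sqrt d$ is present in the noise norm itself, so this type of argument cannot remove it. Without noise, Indyk and Ružić [4] obtain a coefficient of $\sigma_k$ arbitrarily close to 1.

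**Related work.** The papers [5, 6, 7] treat squared error under restricted-isometry-type conditions on dense designs, and their upper bounds contain $\log n$. Known-support rates have been obtained in two neighbouring models:

- Bing et al. [8] obtain them, up to a logarithm, for exactly sparse multinomial mixtures. They need an incoherence condition and conditions on the weights.
- Chen, Kairouz and Özgür [9] obtain them in distributed estimation, where each sample has its own channel. The sample size must exceed a polynomial threshold.

## 2. New results

**Theorem 1 (oracle inequality).** Let $0<\delta\le1/4$ be rational and $K\ge2$ an integer. Let $\Phi$ be the design of any $(K,\delta^2)$-expander of degree $d$. There is a randomized polynomial-time estimator, using only $(y,\Phi,K,\delta)$, with the following property. For every $\theta\in\mathbb R_+^n$ and every $S\subseteq\{i:\theta_i\ge\delta^{-5}d\}$ with $|S|\le K/2$,
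$$
\mathbb E\|\hat\theta-\theta\|_1\le(1+C\delta)\left[\sqrt{\frac2\pi}\sum_{i\in S}\sqrt{\theta_i}+\Big(1+\frac{11|S|}{K}\Big)\sum_{i\notin S}\theta_i\right]. \tag{3}
$$

Consider an oracle that knows $S$, observes each source in $S$ with a detector of its own, and reports those counts. By Lemma 5 below, the right side of (3) is the risk of this oracle times $1+O(\delta+|S|/K)$.

**Corollary 2.** For every $(2k,1/16)$-expander, and without knowledge of $L=\|\theta\|_1$,
$$
\mathbb E\|\hat\theta-\theta\|_1\lesssim\sigma_k(\theta)+\sum_{i\le k}\min\Big\{\theta_{(i)},\sqrt{\theta_{(i)}}+d\Big\}\le\sigma_k(\theta)+\min\{L,\sqrt{kL}+kd\}. \tag{4}
$$

*Proof.* Take $\delta=1/4$ and $K=2k$. Let $S$ consist of those among the $k$ largest entries that are at least $4^5d$. Each of the other top $k$ entries satisfies $\theta_i\le4^5\min\{\theta_i,d\}$. The last inequality in (4) follows from Cauchy–Schwarz. ∎

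These are exactly the matrices of [1]. Up to a constant, (4) is never worse than (2). Its noise term improves on $\sqrt{kdL}$ by a factor of order $\sqrt d$ once $L\ge kd^2$.

For a class $\Theta$ of signals, define
$$
R_m(\Theta)=\inf_\Phi\ \inf_{\hat\theta}\ \sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|_1,
$$
where $\Phi$ ranges over **all** designs with $m$ rows. Put
$$
u_s=\log\frac{en}{s},\qquad w_s=\frac{m}{s\,u_s},\qquad \Lambda_s=\frac{u_s}{\log(ew_s)} .
$$
The proofs show that $\Lambda_s$ is the order of the number of photons per source needed to locate $s$ sources.

**Theorem 3 (minimax risk).** There is an absolute constant $C_0$ such that the following hold whenever $1\le k\le n$ and $C_0k\log(en/k)\le m\le n/2$.

**(a)** For $0\le\sigma\le L$, let $\Theta(k,L,\sigma)=\{\theta\ge0:\|\theta\|_1\le L,\ \sigma_k(\theta)\le\sigma\}$. Then
$$
R_m(\Theta(k,L,\sigma))\asymp\sigma+\min\{L,\ \sqrt{kL}+k\Lambda_k\}.
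$$

**(b)** For $a_1\ge\dots\ge a_k\ge0$, let $\Theta(a)$ be the set of $k$-sparse $\theta\ge0$ with $\theta_{(i)}\le a_i$ for all $i\le k$. Then
$$
R_m(\Theta(a))\asymp\sum_{i\le k}\min\{a_i,\ \sqrt{a_i}+\Lambda_i\}.
$$

**(c)** Along any sequence of parameters with $m/(k\log(en/k))\to\infty$ and $L/(k\Lambda_k^2)\to\infty$,
$$
R_m(\Theta(k,L,\sigma))=(1+o(1))\Big(\sqrt{2kL/\pi}+\sigma\Big).
$$

For example, when $m\asymp k\log(en/k)$, the minimax risk for $k$-sparse signals has order $\min\{L,\sqrt{kL}+k\log(en/k)\}$. The logarithm is an additive cost, and no design avoids it. The constant $\sqrt{2/\pi}$ in (c) is the one familiar from uncompressed distribution estimation [10].

**Method.** The main new tool is the left inverse of Lemma 4. Splitting the data to localize first and estimate second is used in [9]. Order statistics of counters are standard in sketching [4, 11]. Enlarging a set by the vertices it largely covers and then applying Hall's theorem is familiar from expander codes [12].

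## 3. Two lemmas

In Sections 3 and 4 the graph is a $(K,\delta^2)$-expander, and $b=(1-2\delta)^{-1}\le2$.

Deleting an edge removes at most one neighbour. Hence, if $|U|\le K$ and $E_i\subseteq N(i)$ for $i\in U$,
$$
\Big|\bigcup_{i\in U}E_i\Big|\ge\sum_{i\in U}|E_i|-\delta^2d|U|. \tag{5}
$$

The next lemma gives a stable inverse that limits how far the noise of bright sources can spread.

**Lemma 4.** Let $T$ be an ordered set of $t\le K$ left vertices, labelled $1,\dots,t$, and let $\Phi_T$ be the corresponding submatrix. In polynomial time one can compute $B\in\mathbb R^{T\times m}$ such that:

1. $B\Phi_T=I$, $\|B\|\le b$, and the columns of $B$ outside $N(T)$ vanish.
2. For every $x$ supported on $T$ with $x_1\ge\dots\ge x_t\ge0$,
$$
\sum_{i\in T}\sqrt{V_i(x)}\le\frac{b}{\sqrt{1-\delta}}\sum_{i\in T}\sqrt{x_i},\qquad\text{where } V_i(x)=\sum_jB_{ij}^2(\Phi x)_j .
$$

*Proof.* **A chain of sets.** For $U\subseteq T$, put $f(U)=|N(U)|-(1-\delta)d|U|$. Expansion gives $f(U)\ge\delta(1-\delta)d|U|$.

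Let $A_0=\emptyset$. For $r=1,\dots,t$, let $A_r$ minimize $f(U)$ subject to $A_{r-1}\cup\{r\}\subseteq U\subseteq T$. This is a minimum-cut problem. Adding one vertex raises $f$ by at most $\delta d$, so $f(A_r)\le\delta dr$ by induction. Therefore
$$
|A_r|\le r/(1-\delta). \tag{6}
$$

For $U\subseteq T\setminus A_{r-1}$, we have $f(A_{r-1}\cup U)\ge f(A_{r-1})$. This follows from minimality if $r\ge2$, and from $f\ge0$ if $r=1$. Equivalently,
$$
|N(U)\setminus N(A_{r-1})|\ge(1-\delta)d|U|. \tag{7}
$$
Let $\rho(i)$ be the least $r$ with $i\in A_r$.

**The inverse.** For each $r$, apply the fractional form of Hall's theorem between $A_r\setminus A_{r-1}$ and $N(A_r)\setminus N(A_{r-1})$. Its hypothesis is (7), and these detector sets are disjoint for different $r$. A maximum-flow computation thus gives $P\in\mathbb R_+^{T\times m}$ with row sums $(1-\delta)d$, column sums at most 1, and
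$$
P_{ij}=0\quad\text{unless}\quad j\in N(i)\setminus N(A_{\rho(i)-1}).
$$

The matrix $M=P\Phi_T$ is nonnegative. Its diagonal entries equal $1-\delta$ and its column sums are at most 1. So $\|I-M\|\le2\delta$, and the Neumann series gives $\|M^{-1}\|\le b$. Then $B=M^{-1}P$ satisfies part 1.

**Triangularity.** If $j\in N(A_r)$, column $j$ of $P$ is supported on $A_r$. Hence $M$ preserves the subspace of vectors supported on $A_r$, and so does $M^{-1}$. It follows that column $j$ of $B$ is supported on $A_r$.

Put $W_{il}=\sum_jB_{ij}^2\Phi_{jl}$. Since $l\in A_l$, we have $W_{il}=0$ unless $\rho(i)\le l$. Also $\sum_iW_{il}\le b^2$. Because $x$ is nonincreasing,
$$
V_i(x)=\sum_lW_{il}x_l\le\sqrt{x_{\rho(i)}}\sum_lW_{il}\sqrt{x_l}.
$$
By Cauchy–Schwarz,
$$
\sum_i\sqrt{V_i(x)}\le\Big(\sum_i\sqrt{x_{\rho(i)}}\Big)^{1/2}\Big(b^2\sum_l\sqrt{x_l}\Big)^{1/2}.
$$
Finally, with $x_{t+1}=0$, summation by parts and (6) give
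$$
\sum_i\sqrt{x_{\rho(i)}}=\sum_{r=1}^t|A_r|\big(\sqrt{x_r}-\sqrt{x_{r+1}}\big)\le\frac1{1-\delta}\sum_r\sqrt{x_r}.
$$
This proves part 2. ∎

The second lemma is a standard consequence of Stein's method; compare [13].

**Lemma 5.** Let $Y_j\sim\mathrm{Poi}(\mu_j)$ be finitely many independent variables, and let $Z=\sum_jc_j(Y_j-\mu_j)$. Then
$$
\Big|\,\mathbb E|Z|-\sqrt{2\operatorname{Var}(Z)/\pi}\,\Big|\le\max_j|c_j|.
$$

*Proof.* The case of zero variance is trivial, so by scaling assume $\sum_jc_j^2\mu_j=1$. The equation $\psi'(x)-x\psi(x)=|x|-\sqrt{2/\pi}$ has a bounded solution whose derivative is 2-Lipschitz [14, Lemma 2.4]. The Poisson identity $\mathbb E[Yh(Y)]=\mu\,\mathbb Eh(Y+1)$ gives
$$
\mathbb E[Z\psi(Z)]=\sum_j\mu_jc_j\,\mathbb E[\psi(Z+c_j)-\psi(Z)].
$$
By Taylor's theorem, this differs from $\mathbb E\psi'(Z)$ by at most $\sum_j\mu_j|c_j|^3\le\max_j|c_j|$. ∎

## 4. Proof of Theorem 1

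### The estimator

1. **Split.** Draw $z_j\sim\mathrm{Bin}(y_j,\delta)$ independently, and put $y'=y-z$. Then $z\sim\mathrm{Poi}(\delta\Phi\theta)$ and $y'\sim\mathrm{Poi}((1-\delta)\Phi\theta)$ are independent.
2. **Select.** Let $q_i$ be the $\lceil(1-\delta)d\rceil$-th largest of the values $z_j$, $j\in N(i)$. Let $T_0=\{i:q_i\ge\delta^{-3}\}$. If this set has more than $K_0=\lfloor3K/4\rfloor$ elements, keep only $K_0$ with the largest $q_i$.
3. **Close.** Start with $T=T_0$. While some $l\notin T$ has more than $\delta d$ neighbours in $N(T)$, add one such $l$ to $T$.
4. **Invert.** Order $T$ by listing $T_0$ first, in nonincreasing order of $q_i$. Take $B$ from Lemma 4. Output the positive part of $By'/(1-\delta)$ on $T$, and zero elsewhere.

We check that Lemma 4 applies. Let $t_0=|T_0|<K$. If $T$ has size $t\in(t_0,K]$ at some point in step 3, then
$$
(1-\delta^2)dt\le|N(T)|<dt_0+(1-\delta)d(t-t_0).
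$$
This gives $t<t_0/(1-\delta)\le\frac43t_0\le K$. So the size never reaches $K$, and at the end $|T|\le\frac43|T_0|$.

For the analysis, define
$$
x_i=\frac{d\,q_i}{\delta(1-\delta)}\mathbf 1\{i\in T_0\},\qquad Q=\sum_i\sqrt{x_i},\qquad v=(\theta-x)_+,\qquad D=\|v\|_1 .
$$
The vector $x$ is nonincreasing in the order of step 4. Since $x_i\ge\delta^{-4}$ on $T_0$,
$$
|T|\le\tfrac43\delta^2Q. \tag{8}
$$

Fix $S$ as in the theorem. Put $H=\sum_{i\in S}\sqrt{\theta_i}$ and $\sigma=\|\theta_{S^c}\|_1$. We may write $z=z'+z''$, with independent $z'\sim\mathrm{Poi}(\delta\Phi\theta_S)$ and $z''\sim\mathrm{Poi}(\delta\Phi\theta_{S^c})$. Note that $\mathbb E\|z''\|_1=\delta\sigma$.

### Step A: the risk given $z$

Taking positive parts cannot increase the error. Before doing so, the error on $T$ is
$$
B\Phi\theta_{T^c}+\frac{B(y'-\mathbb Ey')}{1-\delta}.
$$
Each $l\notin T$ has at most $\delta d$ neighbours in $N(T)$, so column $l$ of $B\Phi$ has $\ell_1$ norm at most $2\delta$. The first term and the error outside $T$ therefore contribute at most $(1+2\delta)\|\theta_{T^c}\|_1\le(1+2\delta)D$.

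Given $z$, coordinate $i$ of the second term has variance $V_i(\theta)/(1-\delta)$. Its coefficients have absolute value at most $b/(1-\delta)\le3$. By Lemma 5, the expected norm of the second term is at most
$$
\sqrt{\frac{2}{\pi(1-\delta)}}\sum_{i\in T}\sqrt{V_i(\theta)}+3|T|.
$$
We have $\theta\le x+v$ and $\sum_iV_i(v)\le b^2D\le4D$. Lemma 4 and Cauchy–Schwarz give
$$
\sum_{i\in T}\sqrt{V_i(\theta)}\le\frac{bQ}{\sqrt{1-\delta}}+2\sqrt{|T|D}\le\frac{bQ}{\sqrt{1-\delta}}+\frac{|T|}\delta+\delta D.
$$
Using (8), we conclude that
$$
\mathbb E\big[\|\hat\theta-\theta\|_1\,\big|\,z\big]\le(1+C\delta)\big(\sqrt{2/\pi}\,Q+D\big). \tag{9}
$$

### Step B: the mean of $Q$

Let $\phi(t)=\sqrt t\,\mathbf 1\{t\ge\delta^{-3}\}$, which is nondecreasing. For $s\ge0$, let $U_s=\{i\in T_0:\sqrt{q_i}>s\}$. Each $i\in U_s$ has at least $(1-\delta)d$ neighbours $j$ with $\phi(z_j)>s$. By (5),
$$
(1-\delta-\delta^2)\,d\,|U_s|\le|\{j:\phi(z_j)>s\}|.
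$$
Integrating over $s$ gives
$$
(1-\delta-\delta^2)\,d\sum_{i\in T_0}\sqrt{q_i}\le\sum_j\phi(z_j)\le\sum_j\sqrt{z_j'}+\delta^{3/2}\|z''\|_1 .
$$
For the last inequality, write $\sqrt{z_j}=z_j'/\sqrt{z_j}+z_j''/\sqrt{z_j}$ when $z_j\ge\delta^{-3}$.

By Jensen's inequality and subadditivity of the square root,
$$
\sum_j\mathbb E\sqrt{z_j'}\le\sum_{i\in S}\sum_{j\in N(i)}\sqrt{\delta\theta_i/d}=\sqrt{\delta d}\,H.
$$
Therefore
$$
\mathbb EQ\le\frac{H+\delta^2\sigma}{\sqrt{1-\delta}\,(1-\delta-\delta^2)}\le(1+C\delta)H+C\delta^2\sigma. \tag{10}
$$

### Step C: the mean of $D$

Coordinates outside $S$ contribute at most $\sigma$ to $D$. Call $i\in S$ *bad* if $q_i<(1-\delta)\delta\theta_i/d$, and *good* otherwise. A good $i\in T_0$ has $x_i\ge\theta_i$ and contributes nothing. Two cases remain.

**Bad coordinates.** Put $\lambda=\delta\theta_i/d$. If $i$ is bad, more than $\delta d$ of its neighbours have $z_j<(1-\delta)\lambda$. The counts $z_j$, $j\in N(i)$, are independent Poisson variables with means at least $\lambda$. By the Chernoff bound, each is this small with probability at most $e^{-\delta^2\lambda/2}$.

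Put $\xi=\delta^4\theta_i$, so that $\xi\ge d/\delta\ge4d$. A union bound over subsets of $N(i)$ gives
$$
\mathbb P(i\text{ is bad})\le2^de^{-\xi/2}\le e^{-\xi/4}.
$$
Since $\xi\ge1/\delta$, we have $\sqrt{\theta_i}=\delta^{-2}\sqrt\xi\le\delta\xi^{7/2}$. Hence $\theta_i\,\mathbb P(i\text{ is bad})\le C\delta\sqrt{\theta_i}$. Bad coordinates thus contribute at most $C\delta H$ to $\mathbb ED$.

**Good coordinates outside $T_0$.** Such an $i$ has $q_i\ge(1-\delta)\delta^{-4}\ge\delta^{-3}$, so it was discarded by the size limit. Thus $|T_0|=K_0$, and $q_l\ge q_i$ for all $l\in T_0$.

Since $|T_0\cap S|\le|S|-1$, we can choose $U\subseteq T_0\setminus S$ with $|U|=K_0+1-|S|>K/4$. Then $|U\cup S|=K_0+1\le K$. Apply (5) to $U\cup S$, taking $E_l=N(l)$ for $l\in S$ and $E_l=\{j\in N(l):z_j\ge q_i\}$ for $l\in U$. Because $|N(S)|\le d|S|$, at least
$$
(1-\delta)d|U|-\delta^2dK\ge dK/8
$$
detectors outside $N(S)$ have $z_j\ge q_i$. At these detectors $z_j=z_j''$. Therefore
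$$
\theta_i\le\frac{dq_i}{\delta(1-\delta)}\le\frac{8\|z''\|_1}{\delta(1-\delta)K}.
$$
There are at most $|S|$ such coordinates, so they contribute at most $11|S|\sigma/K$ to $\mathbb ED$.

Altogether,
$$
\mathbb ED\le(1+11|S|/K)\,\sigma+C\delta H. \tag{11}
$$
Taking expectations in (9) and inserting (10) and (11) proves Theorem 1. ∎

## 5. Proof of Theorem 3: upper bounds

For $s\le k$ we have $w_s\ge C_0$ and $n/s\ge C_0$. We take $C_0$ large, so in particular $u_s\ge e$. We will use the facts
$$
1\le\Lambda_1\le\dots\le\Lambda_k,\qquad \Lambda_s\le u_s,\qquad \Lambda_{s'}\le3\Lambda_s\ \text{ for } s\le s'\le\min\{4s,k\}. \tag{12}
$$
For the first, write $1/\Lambda_s=1-(\log u_s+\log(n/m))/u_s$. The subtracted term is positive and decreases in $u_s$ for $u_s\ge e$. The second holds because $w_s\ge1$. The third follows from $u_{s'}\le u_s$ and $w_s\le4w_{s'}$.

The next lemma is the usual random construction, with the dependence on $m$ kept explicit.

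**Lemma 6.** Fix $\epsilon\in(0,1)$ and an integer $\kappa\ge1$. If $s\le k$ and $w_s$ exceeds a constant depending only on $(\epsilon,\kappa)$, there is a $(\kappa s,\epsilon)$-expander on $[n]\times[m]$ of degree $d\le7\Lambda_s/\epsilon$.

*Proof.* Put $K=\kappa s$ and $d=\lceil6\Lambda_s/\epsilon\rceil$. Then $d\le7\Lambda_s/\epsilon\le7u_s/\epsilon\le m$. Form $d$ disjoint groups of $\lfloor m/d\rfloor$ detectors. Each left vertex independently chooses one uniformly random neighbour in each group.

Fix a set $U$ of size $r\le K$, and expose its $rd$ edges in turn. Each edge repeats an earlier detector with conditional probability at most $2rd/m$. For large $w_s$,
$$
\beta_r:=\frac{2erd}{\epsilon m}\le\frac rK\cdot\frac{14e\kappa}{\epsilon^2w_s}\le\frac rK(ew_s)^{-1/2}.
$$
If $U$ fails to expand, there are at least $h=\lceil\epsilon rd\rceil$ repeats. The probability of this is at most
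$$
\binom{rd}{h}\Big(\frac{2rd}m\Big)^h\le\beta_r^{\epsilon rd}\le\Big(\frac rKe^{-3u_s}\Big)^r .
$$
There are at most $(en/r)^r$ sets of size $r$, and $en/K\le e^{u_s}$. So the total failure probability is at most $\sum_{r\ge1}e^{-2u_sr}<1$. ∎

**Part (a).** Apply Corollary 2 to a $(2k,1/16)$-expander with $d\lesssim\Lambda_k$.

**Part (b).** If $a_i<\Lambda_i$ for all $i$, the zero estimator suffices. Otherwise let $s$ be the largest index with $a_s\ge\Lambda_s$. Corollary 2, applied to a $(2s,1/16)$-expander with $d\lesssim\Lambda_s$, gives
$$
R_m(\Theta(a))\lesssim\sum_{i\le s}\sqrt{a_i}+s\Lambda_s+\sum_{i>s}a_i .
$$
By (12), $s\Lambda_s\le6\sum_{i\le s}\Lambda_i$. For $i\le s$ we have $a_i\ge\Lambda_i\ge1$, so $\sqrt{a_i}+\Lambda_i\le2\min\{a_i,\sqrt{a_i}+\Lambda_i\}$. For $i>s$, that minimum equals $a_i$. This proves the upper bound.

**Part (c).** Fix $\delta\le1/4$ with $1/\delta$ an integer, and put $K=k/\delta$. Eventually Lemma 6 provides a $(K,\delta^2)$-expander with $d\le7\delta^{-2}\Lambda_k$. Let $S$ consist of those among the $k$ largest entries that are at least $\delta^{-5}d$. Theorem 1 bounds the risk by
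$$
(1+C\delta)\Big(\sqrt{2kL/\pi}+\sigma+7\delta^{-7}k\Lambda_k\Big).
$$
Since $k\Lambda_k=o(\sqrt{kL})$ and $\delta$ is arbitrarily small, the upper bound follows.

## 6. Proof of Theorem 3: lower bounds

Fix an arbitrary design. We construct priors supported on blocks of coordinates, and measure the Bayes risk of each by the $\ell_1$ loss on its block.

For independent priors on disjoint blocks, **the total Bayes risk is at least the sum of the individual Bayes risks**. Indeed, $y$ is the sum of the counts produced by the different blocks. For any one block, the other counts are independent noise that a randomized estimator could have generated itself.

**Lemma 7 (amplitude).** On one coordinate, there is a prior on $[0,a]$ with Bayes risk at least $\min\{a,\sqrt a\}/7$. There is also one with Bayes risk at least $(1-o(1))\sqrt{2a/\pi}$ as $a\to\infty$, uniformly in the design.

*Proof.* If the intensity is $\vartheta$, the counts can be simulated from $X\sim\mathrm{Poi}(\vartheta)$ by routing or discarding each photon independently. So it suffices to treat the observation $X$.

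For the first claim, let $h=\min\{a,\sqrt a\}$ and use the uniform prior on $\{a-h,a\}$. We have $\mathrm{KL}(\mathrm{Poi}(a-h)\|\mathrm{Poi}(a))\le h^2/a\le1$. By Pinsker's inequality, the Bayes risk is at least $\frac h2(1-2^{-1/2})\ge h/7$.

For the second claim, use the uniform prior on $J=[a-a^{3/4},a]$. The posterior is the $\mathrm{Gamma}(X+1,1)$ law conditioned on $J$. With probability tending to 1, $X$ lies in $J$ at distance at least $a^{2/3}$ from both endpoints. Along any sequence of such values of $X$, the central limit theorem shows that the posterior law of $(\vartheta-X)/\sqrt a$ converges to $N(0,1)$. Its median therefore tends to 0. By Fatou's lemma, its mean absolute deviation about the median has lower limit at least $\sqrt{2/\pi}$. The posterior median is the Bayes estimator, so the claim follows. ∎

**Lemma 8 (tail).** On any $m+2$ coordinates, there is a prior on nonnegative vectors of norm $\sigma$ with Bayes risk at least $\sigma$.

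*Proof.* Choose $h\ne0$ on these coordinates with $\Phi h=0$ and $\sum_ih_i=0$. Scale it so that its positive and negative parts both have norm $\sigma$. These two vectors give the same law of $y$ and are at distance $2\sigma$. Use the uniform prior on them. ∎

**Lemma 9 (location).** Let $s\le k$, $p=\lfloor\sqrt{n/s}\rfloor$ and $0\le t\le\Lambda_s/200$. On any $sp$ coordinates, there is a prior on vectors with $s$ entries equal to $t$ and the rest zero, whose Bayes risk is at least $st/2$.

*Proof.* Assume $t>0$. Split the block into $s$ groups of size $p$. In group $g$, put intensity $t$ at an independent uniformly random position $J_g$. For large $C_0$, we have $p\ge16$ and $\log p\ge u_s/4$.

A nonnegative integer variable with mean $\mu$ has entropy at most that of the geometric law, $G(\mu)=\log(1+\mu)+\mu\log(1+1/\mu)$. The function $G$ is concave and increasing, and $\sum_j\mathbb Ey_j\le st$. Using independence of the $J_g$, we get
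$$
\sum_gI(J_g;y)\le I(J_1,\dots,J_s;y)\le mG(st/m)\le st\Big[1+\log\Big(1+\frac m{st}\Big)\Big].
$$
The right side increases with $t$. At $t=\Lambda_s/200$ we have $m/(st)=200w_s\log(ew_s)\le200w_s^2$, so the bracket is at most $7\log(ew_s)$. Hence
$$
\frac1s\sum_gI(J_g;y)\le\frac{7u_s}{200}\le\frac14\log p.
$$
By Fano's inequality, any guesses of the $J_g$ have average error probability at least $1-\frac14-\frac{\log2}{\log p}\ge\frac12$.

Given an estimator, guess the position of its largest entry in each group. A wrong guess forces an $\ell_1$ error of at least $t$ in that group. This proves the lemma. ∎

**Part (b).** Applying Lemma 7 on $k$ separate coordinates gives
$$
R_m(\Theta(a))\gtrsim\sum_i\min\{a_i,\sqrt{a_i}\}. \tag{13}
$$

Next, for $0\le\ell\le\lfloor\log_2k\rfloor$, put
$$
s_\ell=\lceil2^{\ell-1}\rceil,\qquad t_\ell=\min\{a_{2^\ell},\Lambda_{s_\ell}/200\}.
$$
Use the priors of Lemma 9 with these parameters on disjoint blocks. They need at most $\sum_\ell\sqrt{ns_\ell}\le4\sqrt{nk}\le n$ coordinates. The resulting signal lies in $\Theta(a)$, because $s_0+\dots+s_\ell=2^\ell$ and $t_\ell\le a_{2^\ell}$. Its Bayes risk is at least $\frac12\sum_\ell s_\ell t_\ell$.

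There are at most $2s_\ell$ indices $i\le k$ in $[2^\ell,2^{\ell+1})$. By (12), each satisfies $\min\{a_i,\Lambda_i\}\le600t_\ell$. Thus
$$
R_m(\Theta(a))\gtrsim\sum_i\min\{a_i,\Lambda_i\}. \tag{14}
$$
Averaging (13) and (14) proves the lower bound.

**Part (a).** Apply (b) with $a_i=L/k$, noting that $\Lambda_i\ge\Lambda_k/3$ for $i\ge k/2$. This gives a lower bound of order $\min\{L,\sqrt{kL}+k\Lambda_k\}$. Lemma 8 gives the lower bound $\sigma$. Average the two.

**Part (c).** Fix $\eta\in(0,1)$, and note that $L/k\to\infty$. Suppose first that $\sigma\le\eta L$. Use the second prior of Lemma 7, with $a=(1-\eta)L/k$, on each of $k$ coordinates. Use the prior of Lemma 8 on $m+2$ further coordinates, which is possible because $k+m+2\le n$. The signal lies in $\Theta(k,L,\sigma)$, and the Bayes risk is at least
$$
(1-o(1))\sqrt{1-\eta}\,\sqrt{2kL/\pi}+\sigma .
$$
If instead $\sigma>\eta L$, then $\sqrt{kL}=o(\sigma)$ and Lemma 8 alone suffices. Letting $\eta\to0$ completes the proof of Theorem 3. ∎

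## 7. Further comparisons

**No choice of penalty in (1) yields (4).** Take a $(2k,1/16)$-expander with $k\le n/4$, and let $L\ge Ckd$ with $C$ large. Use the prior from the proof of Lemma 9, now with $k$ groups of size $p=\lfloor n/k\rfloor$ and $t=L/k$.

Theorem 1 gives risk $O(k\sqrt t)$, which is at most $kt/4$. So the positions can be guessed with average error probability at most $1/4$. Fano's inequality then gives
$$
I(\theta;y)\ge k\big(\tfrac34\log p-\log2\big)\ge\tfrac k4\log p.
$$
The measure $\bar{\mathbb P}=\sum_\vartheta e^{-\mathrm{pen}(\vartheta)}\mathbb P_{\Phi\vartheta}$ has mass at most 1. For every candidate $\vartheta$,
$$
\mathrm{KL}(\mathbb P_{\Phi\theta}\|\bar{\mathbb P})\le\mathrm{KL}(\mathbb P_{\Phi\theta}\|\mathbb P_{\Phi\vartheta})+\mathrm{pen}(\vartheta).
$$
The prior mean of the left side is at least $I(\theta;y)$. Hence for some $\theta$ in the support of the prior, the right side of (1) is at least $4\sqrt{kL\log\lfloor n/k\rfloor}$. For the same $\theta$, our risk is $O(\sqrt{kL})$. This compares the two guarantees; it is not a lower bound on the actual risk of the estimator in [1].

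**The order of $m$ is necessary.** Suppose a design admits the bound (4) for all $\theta\ge0$, with $k\ge2$ and any finite value in place of $d$. For $h\in\ker\Phi$, apply the bound to $th_+$ and $th_-$ and let $t\to\infty$. This gives $\|h\|_1\le C\sigma_k(|h|)$. That null space property is known to force $m\gtrsim k\log(en/k)$ [15, Chapter 11].

**Power-law rates.** In the packet-counting application of [1], $\theta=\tau\lambda$, where $\tau$ is proportional to the observation time. Suppose $\|\lambda\|_1\le1$ and $\sigma_s(\lambda)\le s^{-\alpha}$ for all $s\ge1$, with $\alpha>1$. Then $\lambda_{(i)}=O_\alpha(i^{-\alpha-1})$, and (4) gives
$$
\mathbb E\|\hat\theta/\tau-\lambda\|_1=O_\alpha\Big(k^{-\alpha}+\tau^{-1/2}+(d/\tau)^{\alpha/(\alpha+1)}\Big).
$$
The stochastic term decays at the parametric rate $\tau^{-1/2}$. The corresponding penalized likelihood bound in [1] decays as $\tau^{-\alpha/(2\alpha+1)}$.
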